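# Givental's localization theorem for projective space, without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Givental characterized the range of the permutation- and torus-equivariant K-theoretic J-function of $\mathbb P^N$ by a residue recursion and a condition at the roots of unity. We prove this theorem without a fixed point formula. The J-function is a generating function of Hilbert series over polynomial rings. The recursion comes from division with remainder, and the other condition comes from partial fractions. The same argument determines the range of the J-function of a point.

## 1. The theorem

Let $T=\{\operatorname{diag}(\Lambda_0,\dots,\Lambda_N)\}$ act on $X=\mathbb P^N$, with fixed points $x_i$. Put $P=\mathcal O(-1)$, so that $P|_{x_i}=\Lambda_i$, and put $k=\mathbb Q(\Lambda_0,\dots,\Lambda_N)$.

Let $R=\prod_{n\ge0}R_n$ be a complete graded ring with $R_0=k$, an element $Q\in R_1$, and Adams operations $\Psi^r:R_n\to R_{rn}$. These raise $\Lambda_i$, $Q$ and the variable $q$ to the $r$-th power. Givental's choice is $k[[Q,N_1,N_2,\dots]]$, where $N_r$ is the Newton polynomial of degree $r$.

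A *series* is a sum $f=\sum f_n$ with $f_n\in R_n\otimes_k k(q)$. We call it

- *small* if $f_0=0$;
- *polynomial* if every $f_n$ is a Laurent polynomial in $q$;
- *regular* if no $f_n$ has a pole at a root of unity.

For small $g$ put $\operatorname{Exp}g=\exp\sum_{r\ge1}\Psi^r(g)/r$. The operations $\Psi^r$, $\operatorname{Exp}$ and $\operatorname{Log}=\operatorname{Exp}^{-1}$ preserve regularity.

**The J-function.** An *input* is a tuple $t=(t^0,\dots,t^N)$ of small polynomial series. By interpolation it is the restriction to the fixed points of a unique sum
$$\sum_c\tau_cP^\alpha q^\beta,\qquad \tau_c\in R,$$
over *colours* $c=(\alpha,\beta)\in\{0,\dots,N\}\times\mathbb Z$.

For a finite coloured set $A$, let $M^i_{d,A}$ be the stack of genus-zero, degree-$d$ stable maps $\varphi:C\to X$ with markings $p_0$ and $p_a$ ($a\in A$) such that $\varphi(p_0)=x_i$. Let $L$ and $L_a$ be the cotangent lines at the markings. For a colour-preserving permutation $h\in\operatorname{Aut}A$, put
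$$V=\bigotimes_{a\in A}\operatorname{ev}_a^*P^{\alpha(a)}\otimes L_a^{\beta(a)},\qquad
\tau^h=\prod_{\text{cycles of }h}\Psi^{\text{length}}(\tau_{\text{colour}}).$$
Write $\operatorname{ch}_h$ for the supertrace of $h$ times a variable torus element. Givental's definition, expanded as in [G1, Examples 1 and 5], reads
$$\mathcal J^i(t)=1-q+t^i+\sum_{d,A}\frac{Q^d}{|\operatorname{Aut}A|}\sum_h\tau^h\sum_{n\ge0}q^n\operatorname{ch}_hH^*(M^i_{d,A},V\otimes L^n).\tag{1}$$
Here $A$ runs over isomorphism classes, and $d>0$ or $|A|\ge2$. The same formula for $X=\mathrm{pt}$ defines $\mathcal J_{\rm pt}$.

The theorem uses $\mathcal J_{\rm pt}(t)$ for small *regular* $t$, defined by expanding $t$ at the roots of unity. Precisely, the terms with $|A|=n$ depend only on $t$ modulo
$$\varepsilon_n=(1-q^{n!})^n,$$
so in those terms we replace $t$ by a congruent polynomial series. To see this, note that an $r$-cycle of $h\in S_n$ contributes the insertion $\sum_\beta\Psi^r(\tau_\beta)\ell^\beta$, where $\ell$ is the product of the $L_a$ over the cycle. The bundle $\ell^{n!}$ descends to the $(n-2)$-dimensional variety $\overline M_{0,n+1}/\langle h\rangle$, where $(1-\ell^{n!})^n$ acts as zero on K-theory.

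**Theorem** (Givental [G2]). *A tuple of series $(f^0,\dots,f^N)$ equals $\mathcal J(t)$ for some input $t$ if and only if the following hold for every $i$.*

**(i)** *$f^i$ is the value of $\mathcal J_{\rm pt}$ at a small regular series.*

**(ii)** *Away from $0$, $\infty$ and the roots of unity, $f^i$ has at most simple poles, at the points $\xi$ with $\xi^m=\Lambda_j/\Lambda_i$ for some $j\ne i$ and $m\ge1$. At these points*
$$\operatorname{Res}_{q=\xi}f^i\,\frac{dq}q=-\frac{Q^m}{m}\,f^j(\xi)\prod_{\substack{0\le l\le N,\ 1\le r\le m\\(l,r)\ne(j,m)}}\frac1{1-\xi^r\Lambda_i/\Lambda_l}.$$

*In that case $1-q+t^i$ is the Laurent polynomial part of $f^i$.*

The coefficient in (ii) is $-Q^m\phi^i/(mC_{ij}(m))$ in the notation of [G2]. We also prove that (i) is equivalent to

**(i′)** *$f^i=(1-q)\operatorname{Exp}\bigl(g/(1-q)\bigr)$ for a small regular series $g$.*

## 2. Previous work and what is new

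Givental's proof [G2] follows the cohomological arguments of [Gi, Br]. It uses:

- the Lefschetz formula on orbifolds, with finite covers of $T$;
- Kontsevich's description of the fixed loci by trees;
- the conormal bundles of these loci, including the weights at multiple covers;
- a resummation of the trees, with one case for a vertex and three for a leg.

Later versions, such as [CCIT] for toric stacks in cohomology and [Y] for flag varieties in K-theory, use the same method. I know of no other proof.

**The new proof needs none of these four steps.** It uses two changes of coordinates on $\mathbb P^N$ (Lemmas 2 and 3), basic facts on coherent sheaves, and Möbius inversion. The recursion has a single case, and its coefficient is read off from the denominator of a Hilbert series. The proof also gives the description of the range of $\mathcal J_{\rm pt}$, which makes (i) explicit. That description is the main theorem of [G3], where it requires a second Lefschetz analysis and the twisted Gromov–Witten theory of $B\mathbb Z_m$.

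The argument is specific to $\mathbb P^N$, the target for which [G2] states the theorem. Givental's method also adapts to other targets, which I do not treat.

Several ideas are borrowed. For $t=0$, the Hilbert series interpretation comes from [GL, BF]. Specializing push-forwards at $q^m=\Lambda_j/\Lambda_i$ resembles the "linking" of [LLY]. Factorization of based rational maps is classical; see [FM]. Condition (i′) is a form of admissibility in the sense of [KS]. Lemma 4 is a version of Okounkov's factorization lemma [O, Lemma 5.3.4], treated in detail in [Fa]. We prove it directly.

Only two facts about stable maps are quoted.

**(F1)** [BM, FP] Genus-zero stable maps to $X$ or $\mathbb P^1\times X$ form smooth proper Deligne–Mumford stacks of the expected dimension, in which irreducible domains are dense.

**(F2)** [Gi], [LLY, Lemma 2.6] A genus-zero stable map $(z,\varphi):C\to\mathbb P^1\times X$ of degree $(1,d)$ consists of the graph of a map $[v_0:\dots:v_N]$, with coprime $v_l$, and trees of degrees $d_s$ over points $z_s$. The rule $u=v\prod_s(z-z_s)^{d_s}$ defines a morphism to the projective space of $(N+1)$-tuples of binary forms of degree $d$.

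## 3. The J-function as a Hilbert series

Let $G=G^i_{d,A}$ be the stack of stable maps as in (F2), marked by $A$, such that $z^{-1}(\infty)$ is one unmarked point and $\varphi$ sends it to $x_i$. Define $V$ on $G$ as before. Let $Z=Z^i_{d,A}$ be the affine space
$$\{(u,y)\in\mathbb C[z]^{N+1}\times\mathbb A^A:\ u_i\text{ monic of degree }d,\ \deg u_l<d\text{ for }l\ne i\}.$$

Together with $y_a=z(p_a)$, (F2) gives a map $\kappa:G\to Z$. It is proper, because $G$ is the full preimage of $Z$. By (F1) and the homogeneity of $X$, both $M^i_{d,A}$ and $G$ are smooth, irreducible domains are dense in $G$, and $\dim G=\dim Z$.

Away from the zeros of $u_i$ and the points $y_a$, the curve $C$ is the graph of $[u]$. This holds for the universal family because $G$ is reduced, and hence for every family.

Let $q\in\mathbb C^*$ act by $z\mapsto q^{-1}z$. As functions on $Z$, the $y_a$ have weight $q$, and the coefficient of $z^{d-r}$ in $u_l$ has weight $q^r\Lambda_i/\Lambda_l$.

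**Lemma 1.** *With the sum now over all $d\ge0$ and all $A$,*
$$\frac{\mathcal J^i(t)}{1-q}=\sum_{d,A}\frac{Q^d}{|\operatorname{Aut}A|}\sum_h\tau^h\operatorname{ch}_hH^*(G^i_{d,A},V).\tag{2}$$

*Proof.* If $d=0$ and $|A|\le1$, then $G$ is a point or $\mathbb A^1$. These terms give $1+t^i/(1-q)$.

Otherwise let $W$ be the bundle on $M^i_{d,A}$ with fibre $H^0(C,\mathcal O(p_0))$. It is an extension $0\to\mathcal O\to W\to L^{-1}\to0$. For a point $s$ of $W$, the pencil $(1,s)$ defines a divisor in $C\times\mathbb P^1$, flat in families. This divisor is the graph of $s$ if $s$ has a pole, and is $C\times\{s\}\cup\{p_0\}\times\mathbb P^1$ if $s$ is constant. We obtain an equivariant morphism $W\to G$ preserving $V$.

Given a point of $G$, mark $z^{-1}(\infty)$. Either $\varphi$ is now stable, or the graph component is contracted by $\varphi$ and has just one other special point, a node. These are exactly the two cases above. So $W\to G$ is bijective on points and on automorphism groups. Both stacks are smooth of the same dimension, so it is an isomorphism by Zariski's main theorem.

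Finally, $\sum_n q^n\operatorname{Sym}^nW^*=1/((1-q)(1-qL))$. ∎

By Hilbert's syzygy theorem, the equivariant K-class of $R\kappa_*V$ is $E^i_{d,A}\otimes\mathcal O_Z$ for a finite-dimensional virtual representation $E^i_{d,A}$ of $T\times\mathbb C^*\times\operatorname{Aut}A$. Hence
$$\operatorname{ch}_hH^*(G^i_{d,A},V)=\frac{\operatorname{ch}_hE^i_{d,A}}{\det(1-qh\mid\mathbb C^A)\,D^i_d(q)},\qquad D^i_d=\prod_{l=0}^N\prod_{r=1}^d\Bigl(1-q^r\frac{\Lambda_i}{\Lambda_l}\Bigr).\tag{3}$$
The numerator is a Laurent polynomial with integer coefficients. The factors with $l\ne i$ have simple, pairwise distinct roots, none of them roots of unity. This proves the assertion about poles in (ii), and shows that $\mathcal J^j$ has no pole at $\xi$.

## 4. Division with remainder gives (ii)

**Lemma 2.** *For $j\ne i$ and $1\le m\le d$, the virtual representations $E^i_{d,A}$ and $E^j_{d-m,A}$ agree on the subgroup $\Gamma$ defined by $q^m\Lambda_i=\Lambda_j$.*

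*Proof.* Let $\theta$ be the automorphism of $\mathbb A^1\times\mathbb C^{N+1}$ that adds $z^m$ times the $j$-th coordinate to the $i$-th. It commutes with $\Gamma$. It gives a $\Gamma$-equivariant affine-linear embedding
$$\iota:Z^j_{d-m,A}\hookrightarrow Z^i_{d,A},\qquad u_i\mapsto u_i+z^mu_j.$$

Given a family in $G^j_{d-m,A}$, keep the marked curve and $z$. Replace $\varphi$ by $\theta\varphi$ over $\mathbb A^1$, and by $[\theta u]$ near $\infty$. The new family lies over $\iota(u,y)$; it suffices to check this on points, since $G^j_{d-m,A}$ is reduced. The same construction with $\theta^{-1}$ is the inverse. Thus
$$G^j_{d-m,A}\cong G^i_{d,A}\times_{Z^i_{d,A}}Z^j_{d-m,A}.$$
This isomorphism preserves $V$ equivariantly, because the curve is unchanged and $\theta$ acts on $P$.

Since $\dim G=\dim Z$ for both pairs, the linear equations of $\iota$ pull back to a regular sequence on the smooth stack $G^i_{d,A}$. So base change holds: $L\iota^*R\kappa_*V$ is the corresponding push-forward from $G^j_{d-m,A}$. Taking K-classes proves the lemma. ∎

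If $\xi^m=\Lambda_j/\Lambda_i$, then $(D^i_d/D^i_m)(\xi)=D^j_{d-m}(\xi)$. Terms of (2) with $d<m$ have no pole at $\xi$. So (2), (3) and Lemma 2 give, term by term,
$$\operatorname{Res}_{q=\xi}\mathcal J^i\frac{dq}q=Q^m\,\mathcal J^j|_{q=\xi}\cdot\operatorname{Res}_{q=\xi}\frac{dq}{q\,D^i_m(q)}.$$
This is the recursion in (ii).

## 5. Partial fractions give (i′)

Fix $i$. We treat the roots of $u_i$ as points of one extra colour, with $\tau=Q$. For $I=A\sqcup\{1,\dots,d\}$, let $G_I\to Z_I$ be the base change of $\kappa$ that orders the roots $y_1,\dots,y_d$. The cover $G_I\to G$ is finite, flat and generically étale, so $G_I$ is reduced.

Put $H_I=H^*(G_I,V)$. Its $S_d$-invariants are $H^*(G,V)$, so (2) becomes
$$\frac{\mathcal J^i(t)}{1-q}=\langle H\rangle:=\sum_I\frac1{|\operatorname{Aut}I|}\sum_{h\in\operatorname{Aut}I}\tau^h\operatorname{ch}_hH_I.$$
For a partition $\pi$ of $I$, put $H_\pi=\bigotimes_{B\in\pi}H_B$. By the Künneth formula this is the cohomology of $\boxtimes V$ on $\prod_B G_B$. We regard it as a quasi-coherent sheaf on $\mathbb A^I$.

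**Lemma 3.** *Let $I=I'\sqcup I''$. Over the open subset of $\mathbb A^I$ where $y_a\ne y_b$ for all $a\in I'$ and $b\in I''$, there is an isomorphism $G_I\cong G_{I'}\times G_{I''}$ taking $V$ to $V\boxtimes V$. These isomorphisms are equivariant, commutative and associative.*

*Proof.* A point of $Z_I$ consists of $y$ and a vector of proper fractions $w=(u_l/u_i)_{l\ne i}$. Partial fractions give a unique decomposition $w=w'+w''$. This identifies $Z_I$ with $Z_{I'}\times Z_{I''}$ over our open set.

Translations of the affine chart centred at $x_i$ come from linear maps of $\mathbb C^{N+1}$, so they act on $X$ and on $P$. Let $U'=\mathbb P^1\setminus\{y_a:a\in I''\}$ and $U''=\mathbb P^1\setminus\{y_a:a\in I'\}$. These sets cover $\mathbb P^1$.

Given families $(C',\varphi')$ and $(C'',\varphi'')$, glue
$$(C',\varphi'+w'')\text{ over }U'\qquad\text{to}\qquad(C'',\varphi''+w')\text{ over }U''.$$
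Over $U'\cap U''$ both are the graph of $w$. Conversely, recover $C'$ by gluing $(C,\varphi-w'')$ over $U'$ to the graph of $w'$ over $U''$, and likewise for $C''$.

By reducedness, we may check on points that these families lie over the prescribed points of $Z_I$, $Z_{I'}$ and $Z_{I''}$. The multiplicity of a root of $u_i$ is the pole order of $w$ plus the degree of the tree there. Translation by a function with no pole there changes neither.

The construction is canonical and preserves $V$. It is commutative and associative because addition is. ∎

Define virtual representations $K_I$, for $I\ne\emptyset$, recursively by
$$H_I=\bigoplus_\pi K_\pi,\qquad K_\pi=\bigotimes_{B\in\pi}K_B.$$
Here equality means equality of supercharacters, and we subtract by shifting parity. The exponential formula gives
$$\langle H\rangle=\operatorname{Exp}\langle K\rangle.\tag{4}$$
Indeed, (4) is a universal identity in the $\Psi^r\tau_c$, so we may assume that each $\tau_c$ is the character of a vector space $U_c$. Both sides are then the character of the graded symmetric algebra on $\bigoplus_I(K_I\otimes\bigotimes_{a\in I}U_{c(a)})^{\operatorname{Aut}I}$.

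**Lemma 4.** *The coefficient of each character of $T$ in $(1-q)\operatorname{ch}_hK_I$ is a Laurent polynomial in $q$.*

*Proof.* **Möbius inversion.** Let $\Pi$ be the lattice of $h$-invariant partitions of $I$, whose blocks $h$ may permute. Order it by refinement, with top element $\hat1=\{I\}$. Define $\mu$ by $\sum_{\pi\ge\rho}\mu(\pi)=\delta_{\rho,\hat1}$.

Only $h$-invariant summands contribute to a trace. Thus $\operatorname{ch}_hH_\pi=\sum_{\rho\in\Pi,\,\rho\le\pi}\operatorname{ch}_hK_\rho$, and so
$$\operatorname{ch}_hK_I=\sum_{\pi\in\Pi}\mu(\pi)\operatorname{ch}_hH_\pi.\tag{5}$$
For $\rho\le\sigma<\hat1$ in $\Pi$ we also have Weisner's identity
$$\sum_{\pi:\ \pi\wedge\sigma=\rho}\mu(\pi)=0.\tag{6}$$
It follows by descending induction on $\rho$: summing the left side over the interval $[\rho,\sigma]$ gives $\sum_{\pi\ge\rho}\mu(\pi)=0$.

**Gluing.** Keep one $T$-weight and one parity of each $H_\pi$. This part is coherent on $Y=\mathbb A^I$. Indeed, $H_\pi$ is coherent on $\prod_BZ_B$, whose remaining coordinates have $T$-weights $\Lambda_i/\Lambda_l$ with $l\ne i$, and only finitely many monomials in them have a given weight.

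For a point $y$ of the scheme $Y$, let $\sigma(y)$ be the partition of $I$ by equality of coordinates. Take copies $Y_\pi$ of $Y$ for $\pi\in\Pi$. Glue $Y_\pi$ to $Y_\rho$ along the open set where $\pi\wedge\sigma(y)=\rho\wedge\sigma(y)$. The result is a Noetherian scheme $\widetilde Y$, in general not separated.

On this overlap, Lemma 3 identifies both $H_\pi$ and $H_\rho$ with $H_{\pi\wedge\rho}$. Associativity gives the cocycle condition. So the $H_\pi$ glue to a coherent sheaf on $\widetilde Y$, equivariant for $\langle h\rangle\times\mathbb C^*$. By (5), it suffices to show that *every* equivariant coherent sheaf $\mathcal F$ on $\widetilde Y$ satisfies
$$\Phi(\mathcal F):=(1-q)\sum_\pi\mu(\pi)\operatorname{ch}_h\mathcal F(Y_\pi)\in\mathbb C[q^{\pm1}].$$

**Induction on the support.** We use Noetherian induction on the support $S$ of $\mathcal F$, taken with its reduced structure. The charts are affine, so $\Phi$ is additive. Filtering by powers of the ideal of $S$, we may assume that $\mathcal F$ is an $\mathcal O_S$-module.

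We may also replace $\mathcal F$ by any equivariant coherent $\mathcal O_S$-module that agrees with it on a nonempty invariant open subset of $S$. Indeed, the sheaf of pairs of sections that match on this subset maps to both, with kernels and cokernels of smaller support.

Choose an irreducible component $S_0$ of $S$. If $hS_0\ne S_0$, replace $\mathcal F$ by the direct sum of its restrictions to the translates of $S_0$. Then $h$ fixes no summand, so $\Phi=0$.

If $hS_0=S_0$, let $y\in Y_\rho$ be its generic point, and put $\sigma=\sigma(y)\in\Pi$. Then $S_0\cap Y_\pi$ is a copy of $\overline{\{y\}}\subset Y$ when $\pi\wedge\sigma=\rho\wedge\sigma$, and is empty otherwise. Replace $\mathcal F$ by the sheaf on $S_0$ given by the same module $F=\mathcal F|_{S_0\cap Y_\rho}$ on all these copies. Then
$$\Phi=(1-q)\operatorname{ch}_hF\cdot\sum_{\pi:\ \pi\wedge\sigma=\rho\wedge\sigma}\mu(\pi).$$
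By (6) this vanishes unless $\sigma=\hat1$. In that case $F$ is a finitely generated graded module on the diagonal line, on which $h$ acts trivially. So $(1-q)\operatorname{ch}_hF$ is a Laurent polynomial. ∎

By (5) and the syzygy theorem, $\operatorname{ch}_hK_I$ is a Laurent polynomial divided by factors $1-q^r\lambda$, where $r\ge1$ and $\lambda$ is a character of $T$. Let $b$ be the product of the factors with $\lambda\ne1$. Then $b(1-q)\operatorname{ch}_hK_I$ involves only finitely many characters of $T$, so it is a Laurent polynomial by Lemma 4.

Since $b$ vanishes at no root of unity, $(1-q)\langle K\rangle$ is regular. By (4), $\mathcal J^i(t)$ satisfies (i′).

## 6. End of the proof

**Equivalence of (i) and (i′).** Sections 3 and 5 apply to $X=\mathrm{pt}$, with $d=0$ throughout. So $\mathcal J_{\rm pt}(t)$ satisfies (i′) for small polynomial $t$.

Now let $t$ be small and regular, and fix a degree $e$. Choose a small polynomial $t'\equiv t\pmod{\varepsilon_n}$ with $n\ge e$. In degrees at most $e$,
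$$\frac{\mathcal J_{\rm pt}(t')}{\mathcal J_{\rm pt}(t)}=1+\frac{t'-t}{\mathcal J_{\rm pt}(t)}.$$
For large $n$ this is regular in those degrees, and so is its $\operatorname{Log}$. As $e$ is arbitrary, $\mathcal J_{\rm pt}(t)$ satisfies (i′).

The resulting series $g$ has the form $g_n=t_n+(\text{a function of }t_1,\dots,t_{n-1})$. Hence $t\mapsto g$ is a bijection of the set of small regular series. This proves the equivalence. In particular, every $\mathcal J(t)$ satisfies (i) and (ii).

**Sufficiency.** Let $f$ satisfy (i′) and (ii). Suppose that $f$ and $\mathcal J(t)$ agree in degrees below $n$; for $n=1$ take $t=0$. Let $\delta=f_n-\mathcal J(t)_n$.

By (i′), each $\delta^i$ is the difference of the degree-$n$ terms of the two series $g$, so it is regular. By (ii), the residues in degree $n$ are determined by lower degrees, so $\delta^i$ has no other poles outside $0$ and $\infty$. Thus $\delta$ is polynomial.

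Every term of the sum in (1) has $d>0$ or $|A|\ge2$. Therefore $\mathcal J(t+\delta)$ agrees with $f$ through degree $n$. Induction produces an input with $\mathcal J(t)=f$.

**Recovering the input.** It remains to check the standard fact that each inner sum in (1), a power series in $q$, is a proper fraction. The preimage under $\kappa$ of the origin of $Z$ is, as a set, the zero section of $W$. So the Koszul complex of the coordinates of $Z$ is exact on $\mathbb P(W)$.

Consequently $a_n=\operatorname{ch}_hH^*(\mathbb P(W),V(n))$ satisfies, for all $n\in\mathbb Z$, the linear recurrence given by the denominator in (3). So does $a_n-a_{n-1}$. Since $a_{-1}=0$, the inner sum is $\sum_{n\ge0}(a_n-a_{n-1})q^n$, which is therefore a proper fraction. Thus $1-q+t^i$ is the Laurent polynomial part of $\mathcal J^i(t)$, and the theorem is proved. ∎

**Corollary** (Givental [G3]). *The values of $\mathcal J_{\rm pt}$ at small polynomial series are exactly*
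$$(1-q)\,(1+p)\exp\sum_{r\ge1}\frac{\Psi^r\nu}{r(1-q^r)},$$
*where $\nu\in R$ is small and $p$ is a small polynomial series.*

*Proof.* If $t$ is polynomial, (3) shows that $\mathcal J_{\rm pt}(t)$ has poles only at $0$, $\infty$ and the roots of unity. The regular series $g$ is then polynomial. So the triangular bijection $t\mapsto g$ restricts to a bijection of small polynomial series. Write $g=\nu+(1-q)g'$ and put $1+p=\operatorname{Exp}g'$. ∎
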